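# Engineering arbitrary two-body Hamiltonians in a resonantly driven gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant modulation of the scattering length of atoms on a ring is known to shape the interaction between two counter-propagating clouds, but not within a cloud. Here we show that a time-periodic optical lattice removes this restriction. One gas on a ring then simulates every number-conserving two-body Hamiltonian on finitely many modes, including single-component gases with any pair potential and mixtures with any number of components in any dimension. We give the driving in closed form and prove an error bound for the exact contact interaction.

---

A quantum simulator is only as versatile as the Hamiltonians that can be written into it. In ultracold gases, light gives almost complete control of the single-particle potential [1]. Collisions are far less flexible, because a Feshbach resonance changes their strength but leaves their range essentially zero [2]. Interactions of adjustable shape therefore usually need a mediator, such as a cavity field or another atomic species [3,4].

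Periodic driving offers a different route [5]. Multi-frequency Bragg fields address individual transitions between momentum states and create programmable single-particle models [6]. Dressing atoms with light changes the effective form of their collisions [7]. Universality theorems are also known. They use nested commutators in the Magnus expansion of finite-dimensional systems [8], or gate sequences for fermions in optical lattices [9].

Closest to this Letter are schemes in which resonant motion turns contact interactions into long-range ones. These give phase-space interactions [10], adjustable density-density couplings between Wannier wave packets [11], and Anderson and topological molecules [11–13]. Recently, Włodzyński and Sacha [14] argued, within the secular approximation, that bosons circulating on a ring in two opposite directions simulate a one-dimensional two-component mixture. The waveform of the scattering length becomes the inter-component potential. Atoms of the same component do not sweep past each other, so their interaction remains of contact type.

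In this Letter we put every atom into a superposition of both directions of motion and protect this superposition with a lattice. The waveform then becomes the potential between *all* pairs of atoms. A suitable choice of superpositions gives any number of components, any dimension and any two-body interaction, already at first order in the driving. We prove that the exact dynamics follows the effective one under an arithmetic condition on the frequency. We also show that the reduction of Ref. [14] can fail without such a condition.

We consider $N$ identical bosons on a ring of length $2\pi$, with $\hbar$ and the atomic mass equal to one:

$$
H(t)=H_0+\sum_j W(x_j,t)+2\pi g(t)\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

Here $H_0$ is the kinetic energy. The two controls are

$$
g(t)=\sum_{0<|m|\le K}g_me^{-im\omega t},\qquad g_{-m}=g_m^*, \tag{2}
$$

$$
W(x,t)=\sum_{|\kappa|,|\lambda|\le L}w_{\kappa\lambda}\,e^{i(\omega+\kappa-\lambda)x-i\omega(\kappa+\lambda)t/2}+\text{c.c.}, \tag{3}
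$$

where $\omega>2L+4K$ is an even integer. The system of Ref. [14] corresponds to $W=0$.

Following that work, we look at two wells in momentum space. We write momenta as $\sigma\omega/2+\kappa$, with $\sigma=\pm1$ denoted by $\uparrow,\downarrow$, and call the annihilation operators $a_{\sigma\kappa}$. The rotating frame is generated by

$$
F=\sum_{\sigma,\kappa}\Big(\frac{\omega^2}{8}-\Omega+\frac{\sigma\omega\kappa}{2}\Big)a^\dagger_{\sigma\kappa}a_{\sigma\kappa}, \tag{4}
$$

where the constant $\Omega\ge1$ will be the dressing energy. At multiples of the period $4\pi/\omega$, the operator $e^{-iFt}$ is a global phase.

To find the resonant processes, we assign to each matrix element of each tone a detuning $\Delta$. It is the gain of kinetic energy minus the frequency of the tone. Below, $O(1)$ means bounded independently of $\omega$.

The lattice tone $(\kappa,\lambda)$ takes an atom from $(\downarrow,\lambda')$ to the well $\uparrow$ with $\Delta=\omega(\lambda'-\lambda)+O(1)$. It is resonant only for $\lambda'=\lambda$. For an atom in the well $\uparrow$ it has $\Delta=\omega^2+O(\omega)$. The conjugate tone behaves in the same way with the wells interchanged.

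The interaction tone $m$ takes a pair with relative momentum $p=|k_i-k_j|/2$ to every relative momentum $p'\in p+\mathbb Z$, with amplitude $g_m$ and

$$
\Delta=p'^2-p_*^2,\qquad p_*^2=p^2+m\omega. \tag{5}
$$

For atoms in opposite wells, $p=\omega/2+O(1)$ and $p_*=p+m+O(1/\omega)$. The resonant processes are $p'=\pm(p+m)$, that is, a direct process and its exchange partner. For atoms in the same well, $p=O(1)$, and for $m>0$ we have $p_*=\sqrt{m\omega}+O(\omega^{-1/2})$. To keep these pairs off resonance we require, for some $\epsilon>0$,

$$
\operatorname{dist}\big(2\sqrt{m\omega},\mathbb Z\big)\ge\epsilon,\qquad m=1,\dots,K. \tag{6}
$$

For each $m$, the numbers $2\sqrt{m\omega}$ are equidistributed modulo one [15]. With $\epsilon=1/(4K)$, condition (6) therefore holds for at least half of the even integers, in the sense of density.

Keeping the resonant processes gives, in the rotating frame,

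$$
\begin{aligned}
H_{\rm sec}={}&N\Omega+\sum_{\sigma,\kappa}\frac{\kappa^2}{2}a^\dagger_{\sigma\kappa}a_{\sigma\kappa}
+\sum_{\kappa,\lambda}\big(w_{\kappa\lambda}a^\dagger_{\uparrow\kappa}a_{\downarrow\lambda}+\text{h.c.}\big)\\
&+2\sum_{m,\kappa,\lambda}g_m\,a^\dagger_{\uparrow,\kappa+m}a^\dagger_{\downarrow,\lambda-m}a_{\downarrow\lambda}a_{\uparrow\kappa}.
\end{aligned} \tag{7}
$$

The last term is the inter-component interaction of Ref. [14].

Now we dress the atoms. In each well we choose $D$ orthonormal orbitals $\varphi^\sigma_\mu(x)=\sum_{|\kappa|\le L}\varphi^\sigma_{\mu\kappa}e^{i\kappa x}$, with scalar products taken with the measure $dx/2\pi$. We define

$$
b^\dagger_{\sigma\mu}=\sum_\kappa\varphi^\sigma_{\mu\kappa}a^\dagger_{\sigma\kappa},\qquad
c_\mu=\frac{b_{\uparrow\mu}+b_{\downarrow\mu}}{\sqrt2}. \tag{8}
$$

Given any Hermitian $D\times D$ matrix $h$, we set

$$
w_{\kappa\lambda}=\sum_{\mu,\nu}\varphi^\uparrow_{\mu\kappa}\,(h-\tau-\Omega)_{\mu\nu}\,(\varphi^\downarrow_{\nu\lambda})^*,
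\qquad
\tau_{\mu\nu}=\frac14\sum_{\sigma,\kappa}\kappa^2(\varphi^\sigma_{\mu\kappa})^*\varphi^\sigma_{\nu\kappa}. \tag{9}
$$

Then $H_{\rm sec}=\Omega Z+Y$, where $Y$ does not depend on $\Omega$ and

$$
Z=N-\sum_\mu\big(b^\dagger_{\uparrow\mu}b_{\downarrow\mu}+\text{h.c.}\big).
$$

An atom contributes $0$ to $Z$ in a mode $c_\mu$, $2$ in an antisymmetric combination, and $1$ in any mode orthogonal to these. The kernel of $Z$ thus consists of the states with all atoms in the modes $c_\mu$. We call it the dressed subspace and denote its projector by $\Pi$.

For large $\Omega$ the dynamics is confined to this subspace. Projecting the normal-ordered expression (7) amounts to replacing $a_{\sigma\kappa}$ by $\sum_\mu\varphi^\sigma_{\mu\kappa}c_\mu/\sqrt2$. The kinetic term gives $\tau$, which is cancelled by the lattice. We obtain

$$
H_{\rm eff}=\Pi Y\Pi=\sum_{\mu,\nu}h_{\mu\nu}c^\dagger_\mu c_\nu+\frac12\sum_{\mu,\nu,\mu',\nu'}\sum_m g_mA^\uparrow_{\mu\mu'}(m)A^\downarrow_{\nu\nu'}(-m)\,c^\dagger_\mu c^\dagger_\nu c_{\nu'}c_{\mu'}, \tag{10}
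$$

with $A^\sigma_{\mu\mu'}(m)=\langle\varphi^\sigma_\mu|e^{imx}|\varphi^\sigma_{\mu'}\rangle$.

The simplest choice is $\varphi^\uparrow_k=\varphi^\downarrow_k=e^{ikx}$ with $|k|\le\Lambda$, and $h=\operatorname{diag}(k^2/2)$. Let $V(x)=\sum_qV(q)e^{iqx}$ be any real even potential. The controls

$$
g(t)=\sum_{0<|q|\le2\Lambda}V(q)e^{-iq\omega t},\qquad
W=-2\Omega\cos(\omega x)\sum_{|k|\le\Lambda}\cos(k\omega t) \tag{11}
$$

turn (10) into the Hamiltonian of a *single-component* gas with pair potential $V(x-y)$ and momentum cutoff $\Lambda$. The omitted mean of $V$ adds only a constant. The lattice is one standing wave, which flashes whenever the two counter-propagating copies of the wave function coincide.

Higher dimensions are reached by using the components of a momentum as digits of one integer. For $\mathbf k\in\{-\Lambda,\dots,\Lambda\}^d$, let

$$
\kappa(\mathbf k)=\sum_{i=1}^dk_i(4\Lambda+1)^{i-1}. \tag{12}
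$$

This map is additive. It vanishes on no nonzero integer vector with entries at most $4\Lambda$ in modulus. For $\mathbf q\in\{-2\Lambda,\dots,2\Lambda\}^d$, the equation $\kappa(\mathbf k)-\kappa(\mathbf k')=\kappa(\mathbf q)$ is therefore equivalent to $\mathbf k-\mathbf k'=\mathbf q$. The orbitals $e^{i\kappa(\mathbf k)x}$ and the amplitudes $g_{\kappa(\mathbf q)}=V(\mathbf q)$, $\mathbf q\neq0$, give a gas on a $d$-dimensional torus with any pair potential. Its dispersion and external potential are set by $h$.

Next, we take $M$ components $\alpha=0,\dots,M-1$ and an arbitrary Hermitian interaction

$$
\frac12\sum V^{\alpha\beta}_{\alpha'\beta'}(\mathbf q)\,c^\dagger_{\alpha,\mathbf k+\mathbf q}c^\dagger_{\beta,\mathbf l-\mathbf q}c_{\beta',\mathbf l}c_{\alpha',\mathbf k}, \tag{13}
$$

with all four momenta inside the cutoff. This includes independent intra- and inter-component potentials, as well as collisions that change the components. We introduce

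$$
\chi_\alpha(x)=\frac{e^{i(M^2+\alpha)x}+e^{-iM\alpha x}}{\sqrt2},\qquad
f(x)=\frac1{2M}\sum_{j=0}^{4M^2-1}e^{ijx}.
$$

The $\chi_\alpha$ are orthonormal. As in a Golomb ruler, their momentum differences serve as addresses. The numbers $u_{\alpha\alpha'}=M^2+\alpha+M\alpha'$ take each value in $\{M^2,\dots,2M^2-1\}$ once, and all other differences are smaller than $M^2$. Hence, for $u=u_{\alpha\alpha'}$,

$$
\langle\chi_\gamma|e^{iux}|\chi_{\gamma'}\rangle=\tfrac12\delta_{\gamma\alpha}\delta_{\gamma'\alpha'},\qquad
\langle f|e^{\pm iux}|f\rangle=f_u\equiv1-\frac{u}{4M^2}>\frac12. \tag{14}
$$

With $B=6M^2$ we choose

$$
\varphi^\uparrow_{\alpha\mathbf k}=\chi_\alpha(x)f(Bx)e^{iB^2\kappa(\mathbf k)x},\qquad
\varphi^\downarrow_{\alpha\mathbf k}=f(x)\chi_\alpha(Bx)e^{iB^2\kappa(\mathbf k)x}. \tag{15}
$$

Consider the harmonic

$$
m=u-Bu'+B^2\kappa(\mathbf q),\qquad u=u_{\alpha\alpha'},\quad u'=u_{\beta\beta'}.
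$$

It is nonzero because $m\equiv u\pmod B$. Momentum differences within the $\chi$'s or within $f$ are smaller than $4M^2$, and $u,u'<2M^2$. No carries between the digits can occur, so the matrix elements factorize. The same argument with $m=0$ shows that the orbitals (15) are orthonormal. From (14),

$$
A^\uparrow(m)=\frac{f_{u'}}2\sum_{\mathbf k}|\alpha,\mathbf k+\mathbf q\rangle\langle\alpha',\mathbf k|,\qquad
A^\downarrow(-m)=\frac{f_u}2\sum_{\mathbf l}|\beta,\mathbf l-\mathbf q\rangle\langle\beta',\mathbf l|.
$$

Each harmonic therefore produces exactly one coefficient of (13). We set

$$
g_m=\frac{2V^{\alpha\beta}_{\alpha'\beta'}(\mathbf q)}{f_uf_{u'}},\qquad g_{-m}=g_m^*. \tag{16}
$$

The tones $m$ give one half of (13), and the tones $-m$ give the Hermitian conjugate of that half. Their sum is (13).

Each coupling thus costs one real tone, with $|g_m|\le8|V^{\alpha\beta}_{\alpha'\beta'}(\mathbf q)|$. The bandwidths $L$ and $K$ are $O(D^4)$, where $D=M(2\Lambda+1)^d$. For $\Lambda=0$, Eq. (13) is the most general two-body interaction on $M$ modes. *Every number-conserving Hamiltonian with one- and two-body terms on finitely many modes is therefore of the form (10).* No larger class can arise from (1) at first order.

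We now state in what sense (10) describes the exact system. Let $U(t,s)$ be the propagator of (1), and put

$$
G=\sum_m|g_m|,\qquad \mathcal E=N+GN^2.
$$

*If (6) holds, then for every normalized state $\psi$ in the dressed subspace and every $t\ge0$,*

$$
\big\|U(t,0)\psi-e^{-iFt}e^{-iH_{\rm eff}t}\psi\big\|\le C(1+t)\,\mathcal E^2\Big(\frac1\Omega+\frac{\Omega}{\sqrt\omega}\Big). \tag{17}
$$

*The constant $C$ is bounded by a polynomial in $L$, $K$, $\|h\|$ and $1/\epsilon$. It does not depend on $N$, $G$, $t$, $\Omega$ or $\omega$.*

For $\Omega=\omega^{1/4}$ the error is $O(\omega^{-1/4})$. A frequency polynomial in the numbers of atoms and modes, the couplings, the time and the inverse error is therefore sufficient.

In the proof, $\lesssim$ hides constants of the same kind as $C$. The left side of (17) is at most $2$. We may therefore assume that $\mathcal E^2\le\Omega\le\sqrt\omega$, and that $\omega$ exceeds a fixed polynomial in $L$, $K$ and $1/\epsilon$. We write $\hat W=\sum_jW(x_j,t)$, so that $\|\hat W\|\lesssim N\Omega$.

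The interaction equals $g(t)J^\dagger J$, where $J$ is the column of the operators

$$
(J_{ij}\psi)(P,\dots)=\sum_{k_i+k_j=P}\psi(k_1,\dots,k_N),\qquad i<j,
$$

and the dots stand for the other momenta. The quadratic form of $H(t)$ is smooth in time and has the fixed domain $\mathsf H^1$ of states with finite kinetic energy. By Kisyński's theorem [16], $U$ is unitary, and solutions starting in $\mathsf H^1$ are continuous in $\mathsf H^1$ and continuously differentiable in its dual.

The first two steps of the proof construct an approximate solution by integration by parts, as is standard for Zeno and rotating-wave limits [17]. The third step deals with the singularity of the interaction.

First, we correct for leakage out of the dressed subspace. Let $\mathcal P_n$ be the space with all atoms in the two wells and $|\kappa|\le L+nK$. For $n=0,1$, the operator $Z$ preserves $\mathcal P_n$, while $Y$ maps $\mathcal P_n$ into $\mathcal P_{n+1}$ with norm $\lesssim\mathcal E$. Put

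$$
\phi(t)=e^{-iH_{\rm eff}t}\psi,\qquad X=Z^{-1}(1-\Pi)Y\Pi,\qquad \Phi=(1-X/\Omega)\phi\in\mathcal P_1.
$$

Since $Z\ge1$ on the complement of its kernel, $\|X\|\lesssim\mathcal E$. Direct substitution gives

$$
(H_{\rm sec}-i\partial_t)\Phi=-\Omega^{-1}(YX-XH_{\rm eff})\phi.
$$

Let $\Psi=e^{-iFt}\Phi$. On $\mathcal P_1$ we split $\hat W+gJ^\dagger J=R(t)+Q(t)$, where $R$ contains the resonant matrix elements kept in (7). Then

$$
\begin{aligned}
\rho&\equiv(H_0+R-i\partial_t)\Psi,&\qquad\|\rho\|&\lesssim\mathcal E^2/\Omega,\\
\xi&\equiv(i\partial_t-H_0)\Psi\in\mathcal P_1,&\qquad\|\xi\|&\lesssim\mathcal E\Omega.
\end{aligned} \tag{18}
$$

The second bound follows from $\|\partial_t\Phi\|\lesssim\mathcal E$ and $\|H_0-F\|\lesssim N\Omega$ on $\mathcal P_1$.

Second, we remove the nonresonant part $Q$. Define $S(t)$ on $\mathcal P_1$ by dividing each matrix element of each tone of $Q$ by its detuning. By construction,

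$$
H_0S-SH_0-i\partial_tS=Q.
$$

All nonresonant lattice detunings obey $|\Delta|\ge\omega/2$. For a pair in one well and $m<0$, Eq. (5) gives $\Delta\ge p'^2+\omega/2$. In the remaining cases,

$$
|\Delta|=\big||p'|-p_*\big|\,\big(|p'|+p_*\big),\qquad p_*\ge\sqrt\omega/2.
$$

For nonresonant $p'$ the first factor is at least $1/2$ if the wells are opposite. By (6), it is at least $\epsilon/4$ if they are the same. For each tone and each initial pair of momenta we therefore have

$$
\sum_{p'}|\Delta|^{-2}\lesssim\frac1\omega,\qquad
\sum_{p'}|\Delta|^{-1}\lesssim\frac{\ln\omega}{\sqrt\omega}. \tag{19}
$$

We sum over atoms, pairs, tones and the $O(1)$ initial momenta of the atoms involved. The first estimate in (19) gives $\|S\|\lesssim N\Omega/\omega+GN^2/\sqrt\omega$.

To bound $JS$, note that a single one- or two-atom transition maps $\mathcal P_1$ to states in which each atom has only $O(1)$ possible momenta. On such states $\|J\|\lesssim N$ by the Cauchy–Schwarz inequality. Summing with the second estimate in (19), we obtain altogether

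$$
\|S\|\lesssim\frac{\mathcal E}{\sqrt\omega},\qquad
\|JS\|\lesssim\frac{N\mathcal E\ln\omega}{\sqrt\omega}. \tag{20}
$$

The matrix elements of $S$ decay as $p'^{-2}$, so $\Psi_{\rm app}=(1-S)\Psi$ is a smooth function of time with values in $\mathsf H^1$. It satisfies

$$
(H-i\partial_t)\Psi_{\rm app}=\rho+S\xi-\hat WS\Psi-gJ^\dagger JS\Psi. \tag{21}
$$

The last term is not normalizable, and this is where the contact interaction needs care.

Third, we show that exact solutions have a bounded time-integrated contact density. The argument is a time-dependent version of Kato's smoothing method [18]. Let $r=(E+i\eta-H_0)^{-1}$, with real $E$ and $\eta\ge1$. The operator $J_{ij}|r|J_{ij}^\dagger$ is diagonal, and its entries have the form

$$
\sum_p\frac1{|E'+i\eta-p^2|}\le\int_{-\infty}^{\infty}\frac{dp}{|E'+i\eta-p^2|}+\frac4\eta\le\frac{c_0}{\sqrt\eta}.
$$

Here $p$ runs over integers or half-integers and $c_0$ is a numerical constant. The first inequality holds because the summand has at most two maxima, each at most $1/\eta$. The second follows by rescaling $p$, since the integral at $\eta=1$ is bounded uniformly in $E'$. Summing over pairs gives $\|J|r|^{1/2}\|^2\le c_0N^2/(2\sqrt\eta)$. Consequently,

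$$
\|JrJ^\dagger\|\le\frac{c_0N^2}{2\sqrt\eta},\qquad
\|Jr\|^2\le\frac{c_0N^2}{2\eta^{3/2}}. \tag{22}
$$

Choose $\eta\ge\max\{1,\sup_t\|\hat W\|,(c_0GN^2)^2\}$, and let $\zeta(s)$ be any normalized solution in $\mathsf H^1$. Let $\theta(s)$ equal one on $[0,t]$ and fall linearly to zero at $s=-1$ and $s=t+1$. Then $v=\theta\zeta$ obeys

$$
(i\partial_s+i\eta-H_0)v=y+gJ^\dagger Jv,\qquad y=(i\theta'+i\eta\theta+\theta\hat W)\zeta,
$$

with $\|y(s)\|\le3\eta$. We Fourier transform in time and apply $Jr$. Denoting the $L^2$ norm in time by $\|\cdot\|_2$, Plancherel's theorem and (22) give

$$
\|Jv\|_2\le\sup_E\|Jr\|\,\|y\|_2+\tfrac12\|Jv\|_2.
$$

The left side is finite, so

$$
\int_0^t\|J\zeta(s)\|^2ds\le18c_0N^2\sqrt\eta\,(t+2). \tag{23}
$$

This bound involves neither the driving frequency nor the kinetic energy of the state.

To finish, take $\zeta(s)=U(s,t)\zeta_t$ with any normalized $\zeta_t\in\mathsf H^1$, and integrate

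$$
\partial_s\langle\zeta|\Psi_{\rm app}\rangle=i\langle\zeta|(H-i\partial_s)\Psi_{\rm app}\rangle
$$

from $0$ to $t$. By (18) and (20), the first three terms of (21) contribute $\lesssim t\mathcal E^2(1/\Omega+\Omega/\sqrt\omega)$.

For the last term we use (20) and (23). We may take $\eta\lesssim\mathcal E\Omega\le\Omega^{3/2}$, and the contribution is at most

$$
G\int_0^t\|J\zeta\|\,\|JS\Psi\|\,ds\lesssim(1+t)\mathcal E^2\,\frac{\Omega^{3/8}\ln\omega}{\sqrt\omega}.
$$

The last fraction is $\lesssim\Omega^{1/2}\omega^{-3/8}=(1/\Omega)^{1/4}(\Omega/\sqrt\omega)^{3/4}\le1/\Omega+\Omega/\sqrt\omega$.

Taking the supremum over $\zeta_t$ bounds $\|\Psi_{\rm app}(t)-U(t,0)\Psi_{\rm app}(0)\|$ by the right side of (17). At both endpoints, $\Psi_{\rm app}$ differs from $e^{-iFs}\phi(s)$ by $\lesssim\mathcal E/\Omega+\mathcal E/\sqrt\omega$. This proves (17).

Condition (6) excludes the emission of atom pairs that is familiar from modulated condensates [19]. This process is omitted in Ref. [14], and a large $\omega$ alone does not suppress it. To see this, take $W=0$, $g=2g_1\cos\omega t$ with $0<g_1\le1$, and $\omega=\ell^2$ with even $\ell$. Start from the Fock state $\psi_0$ with a fixed number $n\ge2$ of atoms at each of the momenta $\pm\omega/2$. Let $\psi_1$ be obtained by moving two atoms from $\omega/2$ to $\omega/2\pm\ell$. This costs exactly the energy $\omega$, and $\langle\psi_1|J^\dagger J|\psi_0\rangle=\sqrt{n(n-1)}$. Duhamel's formula gives

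$$
|\langle\psi_1|U(1,0)|\psi_0\rangle|=g_1\sqrt{n(n-1)}+O(g_1/\omega)+O(g_1^2). \tag{24}
$$

The last remainder is uniform in $\omega$. Indeed, let $\Theta$ be the difference between the exact and the free evolution of $\psi_0$, with the interaction switched off after $t=1$. For $t\geq0$,

$$
(i\partial_t+i-H_0)e^{-t}\Theta=e^{-t}gJ^\dagger JU(t,0)\psi_0,\qquad\Theta(0)=0.
$$

Equation (22) with $\eta=1$, together with (23), shows that $J\Theta$ is $O(g_1)$ in $L^2(0,1)$. Since $\|J\psi_1\|=O(1)$, the remainder is $O(g_1^2)$.

For small fixed $g_1$, the transition probability thus stays above a positive constant as $\ell\to\infty$. The effective Hamiltonian of Ref. [14] conserves energy and has a bounded interaction, so it predicts a probability $O(1/\omega)$. Its validity therefore also requires a nonresonance condition.

For an experiment, the unit of frequency is $\hbar$ divided by the atomic mass and the squared radius of the ring. For $^7$Li and a radius of $20\,\mu$m it is about $23\,\mathrm{s}^{-1}$. With $\omega\approx200$, the lattice period is about $0.6\,\mu$m and the fundamental modulation frequency is about $0.7$ kHz. Much faster modulation of atomic interactions has been demonstrated [20]. The collision energy $\omega^2/4$ corresponds to about $36$ kHz, and it must stay below the threshold for transverse excitation.

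The bound (17) is a worst-case estimate for the whole many-body state, and we do not claim that its exponents are optimal. It is not informative at such a modest $\omega$, where the accuracy remains to be determined numerically. The single-component scheme is the natural first target. Its readout needs only the momentum distribution, because the occupation of mode $\mathbf k$ is the sum of the occupations at $\pm\omega/2+\kappa(\mathbf k)$.

The construction also works for fermions with two internal states $|1\rangle$ and $|2\rangle$. We replace $g$ by $2g$. We also replace the lattice by the Raman coupling $W_+|1\rangle\langle2|+\text{h.c.}$, where $W_+$ is the sum in (3) without its conjugate. The modes $b_{\uparrow\mu}$ are built from state $1$ and the modes $b_{\downarrow\mu}$ from state $2$.

The exchange process now puts state $1$ in the well $\downarrow$ and state $2$ in the well $\uparrow$. These modes are undressed, so $\Pi$ removes this process, and the doubling of $g$ compensates for it. We obtain (10) with fermionic operators. Let the spaces $\mathcal P_n$ contain both internal states. The detunings are unchanged and none of the estimates used exchange symmetry, so (17) holds as well. In particular, the scheme covers every electronic-structure Hamiltonian in a finite basis.

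One example is the three-dimensional charged Bose gas in a neutralizing background, with charge $e$ and a box of side $2\pi$. It is simulated by neutral atoms on a ring, driven with

$$
g(t)=\frac{e^2}{2\pi^2}\sum_{\mathbf q\ne0}\frac{\cos[\kappa(\mathbf q)\omega t]}{|\mathbf q|^2},
$$

$$
W=\cos(\omega x)\sum_{\mathbf k}\big[|\mathbf k|^2-\kappa(\mathbf k)^2-2\Omega\big]\cos[\kappa(\mathbf k)\omega t],
$$

where $|q_i|\le2\Lambda$ and $|k_i|\le\Lambda$. The cutoff can be removed. For square-integrable pair potentials in $d\le3$, including this one, the full Hamiltonian is essentially self-adjoint on trigonometric polynomials. The truncated Hamiltonians converge to it on this core, so their evolution operators converge strongly as $\Lambda\to\infty$ [21]. Choosing first $\Lambda$ and then $\omega$ reproduces the continuum dynamics of a given state to any accuracy.

In summary, a time-periodic lattice extends resonant interaction engineering from the inter-component potential of a one-dimensional binary mixture to all number-conserving two-body Hamiltonians on finitely many modes, bosonic or fermionic. The controls are explicit, do not depend on the number of atoms, and use one tone of the scattering length per interaction coefficient. Away from pair resonances, the exact contact-interacting gas follows the target dynamics with an error that vanishes as the driving frequency grows.

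---

[1] C. Gross and I. Bloch, Science **357**, 995 (2017).

[2] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[3] J. Argüello-Luengo, arXiv:2506.07250.

[4] A. Periwal *et al.*, arXiv:2106.04070; M. Bonifacio, F. Piazza, and T. Donner, arXiv:2405.07492.

[5] A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).

[6] B. Gadway, Phys. Rev. A **92**, 043606 (2015); F. A. An, E. J. Meier, J. Ang'ong'a, and B. Gadway, Phys. Rev. Lett. **120**, 040407 (2018).

[7] R. A. Williams *et al.*, Science **335**, 314 (2012).

[8] E. Onorati, H. Apel, M. M. Wolf, and T. Cubitt, arXiv:2610.01878.

[9] G. Calliari *et al.*, arXiv:2604.13160.

[10] P. Liang, M. Marthaler, and L. Guo, arXiv:1710.09716.

[11] K. Giergiel, A. Miroszewski, and K. Sacha, Phys. Rev. Lett. **120**, 140401 (2018).

[12] P. Matus, K. Giergiel, and K. Sacha, Phys. Rev. A **103**, 023320 (2021).

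[13] A. Emami Kopaei, X. Tian, K. Giergiel, and K. Sacha, arXiv:2201.10246.

[14] D. Włodzyński and K. Sacha, *Engineering interactions shape in resonantly driven bosonic gas*, arXiv:2602.15582.

[15] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Ch. 1, Fejér's theorem.

[16] J. Kisyński, Studia Math. **23**, 285 (1964).

[17] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

[18] T. Kato, Math. Ann. **162**, 258 (1966).

[19] L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature **551**, 356 (2017); for a ring, see C.-X. Zhu *et al.*, arXiv:1804.10755.

[20] A. Guthmann *et al.*, arXiv:2503.05454.

[21] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I (Academic Press, 1980), Theorems VIII.21 and VIII.25; Vol. II (1975), Sec. X.2.
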